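\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\HZ}{H\mathbb{Z}}
\newcommand{\HW}{H\mathrm{W}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\kgl}{\mathrm{kgl}^{\fr}}
\newcommand{\ko}{\mathrm{ko}^{\fr}}
\newcommand{\ksp}{\mathrm{ksp}^{\fr}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cof}{\mathrm{cof}}

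\title{The very effective cover of $\KO$ via the Wood cofiber sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachmann's theorem identifying the effective cover of $\KGL$ and the very effective cover of $\KO$ with framed suspension spectra. It applies over Dedekind schemes and, more generally, over any base satisfying his two vanishing hypotheses. The hermitian statement is checked modulo $\eta$, where it becomes the statement for $\KGL$, and after inverting $\eta$, where it becomes the hypothesis on Witt cohomology.
\end{abstract}

\maketitle

\section{Statement of results}

Over a scheme $S$, the groupoids of vector bundles, of non-degenerate symmetric bilinear bundles and of non-degenerate alternating bundles form presheaves with framed transfers $\Vect$, $\Bil$ and $\Alt$. Applying the framed suspension spectrum functor \cite{EHKSY,Hoy21} gives very effective spectra
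\[ \kgl := \Sigma^\infty_\fr \Vect, \qquad \ko := \Sigma^\infty_\fr \Bil, \qquad \ksp := \Sigma^\infty_\fr \Alt \quad \in \SH(S). \]
We take $2$ to be invertible whenever forms are involved. The first two spectra are rings, with Bott elements $\beta$ and $\tilde\beta$ of degrees $(2,1)$ and $(8,4)$, and
\[ \kgl[\beta^{-1}] \simeq \KGL, \qquad \ko[\tilde\beta^{-1}] \simeq \KO \]
by \cite[Proposition 5.1]{HJNTY} and \cite[Proposition 7.7]{HJNY}. This provides canonical maps $\kgl \to \KGL$ and $\ko \to \KO$, and there is a similar map $\ksp \to \Sigma^{4,2}\KO$ \cite[\S7]{HJNY}. The papers just cited show that these maps are (very) effective covers when $S$ is regular over a field.

Bachmann \cite[Theorems 1.1 and 2.6]{Bac25} extended this to other bases. His hypotheses involve Spitzweck's motivic cohomology spectrum $\HZ$ \cite{Spi} and the Witt cohomology spectrum $\HW$ \cite[Definition 4.6]{Bac22}. The purpose of this note is to give a simpler proof of his result.

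\begin{theorem}[Bachmann]\label{thm:main}
Consider a scheme $S$ such that $f_1\HZ = 0$ in $\SH(S)$.
\begin{enumerate}
\item The map $\kgl \to f_0\KGL$ is an equivalence.
\item If moreover $1/2 \in S$ and $\HW_{\ge 2} = 0$ in $\SH(S)$, then the maps
\[ \ko \to \tilde f_0 \KO \qquad\text{and}\qquad \ksp \to \tilde f_0\Sigma^{4,2}\KO \]
are equivalences.
\end{enumerate}
Both vanishing hypotheses hold for schemes essentially smooth over a Dedekind scheme (on which $2$ is invertible, in the case of $\HW$).
\end{theorem}

Nearly all of the work in \cite{Bac25} goes into (2). There $\tilde\beta$ is factored through $\ksp$ and the cofibers of both factors are computed. This requires a four-step filtration of the group completion of $\Bil$ by presheaves with framed transfers, obtained from a homotopy orbit spectral sequence. It also requires framed models for the layers, among them Milnor--Witt motivic cohomology and mod $2$ Milnor $K$-theory.

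We do not compute these cofibers. Instead we use the two equivalences
\[ \ko/\eta \simeq \kgl \qquad\text{and}\qquad \ko[\eta^{-1}]/\tilde\beta \simeq \HW. \]
In each case the comparison map comes from a universal property, and it can be tested over prime fields. The first equivalence reduces (2) modulo $\eta$ to (1), and the second settles (2) after inverting $\eta$. Of the hermitian slice computation over fields we need only the vanishing of one slice. No result of \cite{Bac25} is used.

\begin{remark}
The proof of (1) below is essentially Bachmann's, as is the strategy of testing over the residue fields of $\Z$. He also inverts $\eta$ at the very end of his proof, to deal with one of the layers; here we do so at the outset. The Wood sequence for very effective covers is due to Ananyevskiy--R\"ondigs--{\O}stv{\ae}r over fields \cite[Proposition 2.11]{ARO}, and they too derive it from \cite[Theorem 16]{Bac17}. The relation between $\ko[\eta^{-1}]$ and connective Witt theory goes back to \cite{ARO,Bac22}.

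Among later works, \cite[\S9]{BEM} establishes the hypothesis on $\HZ$ for all qcqs schemes. The very effective slices and the Wood sequence over Dedekind schemes are treated in \cite[\S4]{KRO} without inverting $2$; that paper also attributes to \cite{BEM} the computation of these slices over qcqs $\Z[1/2]$-schemes. We use none of these later results.
\end{remark}

\subsection*{Notation}
Spectra of fields count as Dedekind schemes. We write $f_n$, $s_n$ for effective covers and slices, and $\tilde f_n$, $\tilde s_n$ for their very effective versions, so that $\tilde f_n = \Sigma^{2n,n}\tilde f_0\Sigma^{-2n,-n}$. The symbols $E_{\ge n}$ and $\tau_{\le n}E$ refer to the homotopy $t$-structure. Its connective part is generated under colimits and extensions by the spectra $\Sigma^{m,m}\Sigma^\infty_+X$, with $m \in \Z$ and $X$ smooth over $S$. Given $x\colon \Sigma^{p,q}E \to E$, we write $E/x$ for its cofiber and $E[x^{-1}]$ for the colimit of $E \to \Sigma^{-p,-q}E \to \Sigma^{-2p,-2q}E \to \cdots$. Finally, $\eta\colon \Sigma^{1,1}\unit \to \unit$ is the Hopf map and $\KW = \KO[\eta^{-1}]$.

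\section{Proofs}

We rely on the following published facts.
\begin{enumerate}
\item[(A)] The spectra $\kgl$ and $\HZ$ are pulled back from $\Spec(\Z)$, and $\ko$, $\ksp$ and $\HW$ are pulled back from $\Spec(\Z[1/2])$. So are the Bott elements and the canonical maps. For $\HZ$ and $\HW$ this is the definition; for the rest see \cite[Lemma 16]{Hoy21} and \cite[\S7, especially Lemma 7.5]{HJNY}.
\item[(B)] The conclusions of Theorem \ref{thm:main} hold over perfect fields, of characteristic $\ne 2$ in case (2) \cite[Corollary 5.2]{HJNTY}, \cite[\S7]{HJNY}.
\item[(C)] A map in $\SH(\Z)$ or $\SH(\Z[1/2])$ is an equivalence if its pullback to every residue field is one \cite[Proposition B.3]{BH}.
\item[(D)] There is an equivalence of rings $\Sigma^\infty_\fr\Z \simeq \HZ$ \cite[Theorem 21]{Hoy21}. The unit induces $s_0\unit \simeq \HZ$ over a Dedekind scheme \cite[Theorem B.4]{BH}, and $s_0\unit \simeq s_0\KGL$ over a field (Levine and Voevodsky; see \cite[Theorem 4.1]{RO}).
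\item[(E)] Over $\Z[1/2]$ there is an equivalence $\KO/\eta \simeq \KGL$ \cite[Theorem 3.4]{RO}. Over a perfect field of characteristic $\ne 2$ one has $\tilde s_{-1}\KO = 0$ \cite[Theorem 16]{Bac17}.
\item[(F)] Over Dedekind schemes containing $1/2$, the spectrum $\tau_{\le 0}(\KW_{\ge 0})$ is stable under the natural base change maps, and it is $\HW$ \cite[Theorem 1.1]{Bac22}. Over a field, the homotopy sheaves $\underline\pi_i(\KW)_*$ vanish unless $4 \mid i$ \cite[Theorem 1.5.22]{Bal}.
\end{enumerate}
By (D) and (F), we have $f_1\HZ = 0$ and $\HW_{\ge 1} = 0$ over a Dedekind scheme. Each condition says that certain cohomology groups vanish on all smooth schemes. By continuity \cite[Appendix A]{Hoy15}, both pass to essentially smooth schemes. This proves the last sentence of Theorem \ref{thm:main}.

Let $\N \subset \SH(S)$ be the class of spectra $E$ such that $\Map(A,E)$ is contractible for every very effective $A$. This is the strictly negative part of the $t$-structure whose connective objects are the very effective spectra. Hence a map with very effective source is a very effective cover if and only if its cofiber lies in $\N$. Also, $f_0E = 0$ if and only if $\Sigma^iE \in \N$ for all $i \in \Z$. The two hypotheses of the theorem imply, respectively,
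\begin{equation}\label{eq:hyp}
\Sigma^{i,-1}\HZ \in \N \quad\text{for all } i \in \Z, \qquad\qquad \Sigma^{-p,-q}\HW \in \N \quad\text{for } p - q \ge 2.
\end{equation}

\begin{lemma}\label{lem:tel}
Let $S$ be any scheme and let $p \ge q \ge 0$.
\begin{enumerate}
\item The class $\N$ is closed under extensions, fibers, filtered colimits and $\Sigma^{-p,-q}$.
\item If $x\colon \Sigma^{p,q}E \to E$ satisfies $\Sigma^{-p,-q}(E/x) \in \N$, then $\cof(E \to E[x^{-1}]) \in \N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Closure under extensions and fibers is clear, and $\Sigma^{p,q}$ preserves very effective spectra. By Zariski descent, membership in $\N$ can be tested on the spectra $\Sigma^\infty_+X$ with $X$ an affine scheme smooth over $S$. These are compact, since $\Map(\Sigma^\infty_+X, E) \simeq \Map_{\SH(X)}(\unit, E_X)$ and $X$ is qcqs. This gives closure under filtered colimits.

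(2) The cofiber in question is the colimit of the spectra $Q_n = \cof(E \to \Sigma^{-np,-nq}E)$. We have $Q_0 = 0$ and cofiber sequences $Q_{n-1} \to Q_n \to \Sigma^{-np,-nq}(E/x)$ for $n \ge 1$. Now apply (1).
\end{proof}

We begin with $\KGL$. Put $D = \cof(\kgl \to \KGL)$.

\begin{lemma}\label{lem:HZ}
Over any scheme, $\kgl/\beta \simeq \HZ$.
\end{lemma}
\begin{proof}
By (A) it is enough to work over $\Z$. The rank defines a unital map $\kgl \to \Sigma^\infty_\fr\Z \simeq \HZ$. Since $\Sigma^{2,1}\kgl$ is $1$-effective and $f_1\HZ = 0$, it factors through a map $r\colon \kgl/\beta \to \HZ$. By (C) we may test $r$ over a prime field. There (B) and Bott periodicity identify $\kgl/\beta$ with $s_0\KGL$. By (D), the units identify both the source and the target of $r$ with $s_0\unit$. As $r$ preserves the unit, it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
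By Lemma \ref{lem:HZ} and \eqref{eq:hyp}, Lemma \ref{lem:tel}(2) applies to $E = \Sigma^i\kgl$ and $x = \beta$. It gives
\begin{equation}\label{eq:D}
\Sigma^iD \in \N \quad\text{for all } i \in \Z.
\end{equation}
Thus $f_0D = 0$. Since $\kgl$ is effective, it is the effective cover of $\KGL$.
\end{proof}

We turn to $\KO$. Assume that $1/2 \in S$ and put $C = \cof(\ko \to \KO)$. The next two lemmas need no vanishing hypothesis on $S$.

\begin{lemma}\label{lem:wood}
We have $\ko/\eta \simeq \kgl$ and $C/\eta \simeq D$.
\end{lemma}
\begin{proof}
By (A) it is enough to work over $\Z[1/2]$. Over this base $\kgl \to \KGL$ is an effective cover, by Theorem \ref{thm:main}(1). The spectrum $\ko/\eta$ is very effective, so the map $\ko/\eta \to \KO/\eta \simeq \KGL$ lifts to
\[ \varphi\colon \ko/\eta \to \kgl. \]
Both claims follow if $\varphi$ is an equivalence, and by (C) we may test this over a prime field.

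There (B) and (E) give $\ko \simeq \tilde f_0\KO \simeq \tilde f_{-1}\KO$. In other words, both $C$ and $\Sigma^{2,1}C$ lie in $\N$. The cofiber sequence
\[ C \to C/\eta \to \Sigma^{2,1}C \]
shows that $C/\eta \in \N$, so $\ko/\eta \to \KGL$ is a very effective cover. By (B), so is $\kgl \to \KGL$. Since $\varphi$ is a map over $\KGL$, it is an equivalence.
\end{proof}

\begin{lemma}\label{lem:HW}
We have $\ko[\eta^{-1}]/\tilde\beta \simeq \HW$.
\end{lemma}
\begin{proof}
Again we work over $\Z[1/2]$. The spectrum $\ko[\eta^{-1}]$ is a colimit of the connective spectra $\Sigma^{-n,-n}\ko$. Its map to $\KW$ therefore lifts to $\KW_{\ge 0}$, and we obtain
\[ \ko[\eta^{-1}] \xrightarrow{\ \psi\ } \KW_{\ge 0} \longrightarrow \tau_{\le 0}(\KW_{\ge 0}) = \HW. \]
By (F), the composite pulls back to the corresponding composite over each residue field. Since $\Sigma^{8,4}\ko[\eta^{-1}]$ is $4$-connective, the composite factors through a map $\ko[\eta^{-1}]/\tilde\beta \to \HW$. By (C) we may test this map over a prime field.

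There $C \in \N$ by (B), so $C[\eta^{-1}] \in \N$ by Lemma \ref{lem:tel}(1). As $C[\eta^{-1}]$ is $\eta$-periodic, all its $\Sigma^{m,m}$-suspensions lie in $\N$ too. This says that $C[\eta^{-1}]$ is $(-1)$-truncated in the homotopy $t$-structure, and so $\psi$ is an equivalence. Because $\tilde\beta$ acts invertibly on $\KW$, it identifies $\Sigma^{8,4}(\KW_{\ge 0})$ with $\KW_{\ge 4}$, which equals $\KW_{\ge 1}$ by (F). Hence $\ko[\eta^{-1}]/\tilde\beta$ and $\HW$ are both the $0$-truncation of $\KW_{\ge 0}$. Our map is a map under $\KW_{\ge 0}$, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $\ko$ we must show that $C \in \N$. We prove the stronger statement
\begin{equation}\label{eq:C}
\Sigma^{3,1}C \in \N,
\end{equation}
which will also take care of $\ksp$.

First apply Lemma \ref{lem:tel}(2) to $E = \Sigma^{3,1}\ko[\eta^{-1}]$ and $x = \tilde\beta$. Its hypothesis holds because $\Sigma^{-8,-4}(E/x) \simeq \Sigma^{-5,-3}\HW \in \N$, by Lemma \ref{lem:HW} and \eqref{eq:hyp}. Inverting $\eta$ commutes with colimits, so the conclusion reads
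\[ \Sigma^{3,1}C[\eta^{-1}] \in \N. \]
Next apply it to $E = \Sigma^{3,1}C$ and $x = \eta$. Now $\Sigma^{-1,-1}(E/x) \simeq \Sigma^2D \in \N$, by Lemma \ref{lem:wood} and \eqref{eq:D}, and we get
\[ \cof\bigl(\Sigma^{3,1}C \to \Sigma^{3,1}C[\eta^{-1}]\bigr) \in \N. \]
So $\Sigma^{3,1}C$ is the fiber of a map between objects of $\N$. This proves \eqref{eq:C}, and with it the assertion about $\ko$.

For $\ksp$, we first work over $\Z[1/2]$. By (E) and Bott periodicity, $\Sigma^{2,1}(\KO/\eta) \simeq \KGL$, so there is a cofiber sequence
\[ \Sigma^{2,1}\KO \to \KGL \to \Sigma^{4,2}\KO. \]
By part (1), the composite $\Sigma^{2,1}\ko \to \Sigma^{2,1}\KO \to \KGL$ lifts to $\kgl$. Let $P$ be the cofiber of the lift. It is very effective, and the induced map $P \to \Sigma^{4,2}\KO$ has cofiber $\cof(\Sigma^{2,1}C \to D)$, an extension of $\Sigma^{3,1}C$ by $D$. By \eqref{eq:D} and \eqref{eq:C}, this map pulls back to a very effective cover over every scheme satisfying the hypotheses of (2). Such schemes include $S$, as well as $\Spec(\Z[1/2])$ and its residue fields. Over $\Z[1/2]$ the canonical map $\ksp \to \Sigma^{4,2}\KO$ therefore lifts to $P$, and the lift is an equivalence by (B) and (C). Pulling back to $S$ finishes the proof.
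\end{proof}

\begin{remark}
For $\ko$ alone, we can run the argument with $C$ in place of $\Sigma^{3,1}C$. The hypothesis on $\HW$ then weakens to $\HW_{\ge 4} = 0$, and this condition is also necessary. Indeed, Lemma \ref{lem:HW} gives a fiber sequence
\[ \Sigma^{-8,-4}\HW \to C[\eta^{-1}] \to \Sigma^{-8,-4}C[\eta^{-1}]. \]
If $C \in \N$, then $\Sigma^{-8,-4}\HW \in \N$ by Lemma \ref{lem:tel}(1). Since $\HW$ is $\eta$-periodic, this means that $\HW_{\ge 4} = 0$.
\end{remark}

\end{document}
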